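# Private Functional Information and the Exact Compression of Locally Private Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits are needed to simulate a locally differentially private mechanism exactly when the message itself must remain private. To our knowledge, the best previous code for general mechanisms has a pure privacy guarantee more than twice as large as that of the mechanism. We show that the loss can be made arbitrarily small. We introduce a private version $I_{F,\varepsilon}$ of the functional information and prove that every $\varepsilon$-private code has rate at least $I_{F,\varepsilon}$, while some $(1+\eta)\varepsilon$-private code has rate at most $I_{F,\varepsilon}+4\log(1/\eta)+13$.

We then find the worst-case cost of an additive privacy loss $\delta\le\min\{1,\varepsilon\}$. The optimal fixed message length is $2\log(\sinh(\varepsilon/2)/\delta)$ bits, up to an absolute constant and regardless of the alphabets. With no privacy loss, the worst-case rate is infinite.

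Finally, we show that metric privacy behaves differently: no general code of alphabet-independent rate can improve on the factor of two.

## I. Introduction

Under local differential privacy [2], a user with data $x$ releases only a sample $Y\sim P_x$ of a randomized mechanism. The mechanism is *$\varepsilon$-private* if $P_x(A)\le e^{\varepsilon}P_{x'}(A)$ for all inputs $x,x'$ and events $A$. The sample is often a high-dimensional vector, although it carries at most $\varepsilon\log e$ bits of information about $x$. One would like to compress it without changing its distribution or weakening its privacy.

A *stochastic code* for the mechanism consists of

- common randomness $Z$, independent of the input and known to both sides;
- a randomized encoder, which sends a message $M$ from a countable set with probabilities $q(m\mid x,z)$;
- a decoder satisfying $\mathrm{dec}(M,Z)\sim P_x$ for every input $x$.

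The receiver sees both $M$ and $Z$. We therefore call the code *$\varepsilon$-private* if

$$q(m\mid x,z)\le e^{\varepsilon}q(m\mid x',z)\qquad\text{for all }m,x,x',z. \tag{1}$$

For a random input $X\sim P_X$, let

$$R^*_\varepsilon(X\to Y)\triangleq\inf H(M\mid Z),$$

where the infimum is over $\varepsilon$-private stochastic codes. The optimal expected prefix code length is within one bit of this quantity.

Several general compression schemes are known. Bassily and Smith [3] use rejection sampling to send one bit per user, at the price of discarding some users. Bun, Nelson and Stemmer [4] approximate the output distribution with a constant-factor loss in $\varepsilon$. Feldman and Talwar [5] send the seed of a pseudorandom generator, so that the output is computationally indistinguishable from the original. Shah et al. [6] show that minimal random coding [7] gives an approximate simulation that is $2\varepsilon$-private. For certain two-level mechanisms, they remove the factor of two by clipping the selection probabilities, but the simulation remains approximate.

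For the Laplace mechanism, exact codes with small privacy loss are known [8]. An exact code for all mechanisms was given by Liu, Chen, Özgür and Li [9], who randomized the Poisson functional representation [10]. For $\alpha>1$, their code is $2\alpha\varepsilon$-private and has rate at most $I(X;Y)+\log(I(X;Y)+1)+O_\alpha(1)$. Their guarantee approaches $\varepsilon$ only if pure privacy is relaxed to approximate privacy. This leaves two questions: is the factor of two necessary, and what is the best rate at a given privacy level?

Without privacy, Flamich, Hill, Alajaji and Linder [1] showed that the best rate is within $\log e$ bits of the *functional information* $I_F(X\to Y)$. Their idea is to slice the likelihood ratio into level sets and to charge each slice according to its probability under $P_X$. We adapt this idea by placing under each slice the floor that privacy requires. The resulting quantity $I_{F,\varepsilon}$ (Definition 1) answers both questions.

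**Theorem 1.** *For every $\varepsilon$-private mechanism, every prior $P_X$ and every $\eta\in(0,1]$,*

$$I_{F,\varepsilon}(X\to Y)\le R^*_\varepsilon(X\to Y),\qquad R^*_{(1+\eta)\varepsilon}(X\to Y)\le I_{F,\varepsilon}(X\to Y)+4\log\frac1\eta+13 .$$

Here $\varepsilon$ need not be the smallest privacy parameter of the mechanism, so the theorem describes the whole tradeoff between privacy and rate. The two bounds refer to slightly different privacy levels. Proposition 4 shows that this is unavoidable, as is a term of order $\log(1/\eta)$.

For fixed-length codes, we obtain matching worst-case bounds.

**Theorem 2.** *Let $\varepsilon,\delta>0$. Every $\varepsilon$-private mechanism has an $(\varepsilon+\delta)$-private stochastic code with*

$$N=\left\lceil\frac{\sinh^2((\varepsilon+\delta)/2)}{4\sinh^2(\delta/4)}\right\rceil \tag{2}$$

*messages. If $\delta\le\min\{1,\varepsilon\}$, then $N\le25\sinh^2(\varepsilon/2)/\delta^2$, and some $\varepsilon$-private mechanism on finite alphabets requires at least $\sinh^2(\varepsilon/2)/(200\delta^2)$ messages.*

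For $\varepsilon\ge1$, the optimal length is thus $\varepsilon\log e+2\log(1/\delta)+O(1)$ bits. For example, nine bits simulate any $4$-private mechanism exactly with privacy $4.4$. Because the simulation is exact, it can replace every report in a local protocol without changing the distribution of the protocol's output, however many users there are.

Given a metric $D$ on the inputs, a mechanism is *$D$-private* if $P_x(A)\le e^{D(x,x')}P_{x'}(A)$ [11]. The definition for codes is analogous to (1). The code of [9] is $2\alpha D$-private, with the same rate bound as above. In this setting its factor of two is optimal.

**Theorem 3.** *For every $d$ there are a metric $D$ and a $D$-private mechanism with $d$ outputs and $I(X;Y)\le\log e$ with the following property. For fixed $1\le L<2$ and $d\to\infty$, every $LD$-private stochastic code satisfies*

$$H(M\mid Z)\ge\left(\frac1L-\frac12-o(1)\right)\log d .$$

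### A. Organization

Section II defines the private functional information and puts every mechanism in a two-level form. Sections III and IV prove the two halves of Theorem 1, and Section IV also constructs the code of Theorem 2. Section V proves the converse in Theorem 2, and Section VI treats metric privacy. Two estimates are deferred to the appendices.

### B. Notation

We write $\log$ and $\ln$ for the binary and natural logarithms, $\psi(t)=-t\log t$, $t_+=\max\{t,0\}$ and $\kappa=e^\varepsilon>1$. The output space is Polish. Outside Section VI and Remark 1, the input alphabet $\mathcal X$ is finite or countable.

## II. Preliminaries

### A. Private Functional Information

Fix an $\varepsilon$-private mechanism. Let $r(y\mid x)=\frac{dP_x}{dP_Y}(y)$ and $u(y)=\sup_x r(y\mid x)$. After a change on a null set, every $y$ satisfies $\mathbb E\,r(y\mid X)=1$ and

$$u(y)/\kappa\le r(y\mid x)\le u(y)\qquad\text{for all }x. \tag{3}$$

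The *width function* of a bounded $f:\mathcal X\to[0,\infty)$ is $w_f(\ell)=\mathbb P(f(X)\ge\ell)$. We write $w_y$ for the width function of $r(y\mid\cdot)$. The functional information of [1] is

$$I_F(X\to Y)=\mathbb E\int_0^\infty\psi(w_Y(\ell))\,d\ell .$$

**Definition 1 (Private functional information).** Let

$$G(t)\triangleq\frac{\kappa}{\kappa-1}\,\psi\!\left(\frac{1+(\kappa-1)t}{\kappa}\right),\qquad \Psi(f)\triangleq\int_0^{\sup f}G(w_f(\ell))\,d\ell .$$

The *private functional information* is $I_{F,\varepsilon}(X\to Y)\triangleq\mathbb E\,\Psi(r(Y\mid\cdot))$.

The function $G$ is smooth and concave on $[0,1]$, with $G(0)>0$ and $G(1)=0$. Concavity of $\psi$ also gives $G\ge\psi$.

**Lemma 1.**

1. *If $\mathbb Ef(X)=1$ and $\sup f\le\kappa\inf f$, then $\Psi(f)\le\log\sup f$.*
2. *If $F$ is a uniformly bounded random nonnegative function on $\mathcal X$, then $\Psi(\mathbb EF)\le\mathbb E\Psi(F)$.*

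*Proof.* For the first part, put $s=\sup f$. On $(0,s/\kappa]$ we have $w_f=1$, so $G(w_f)=0$. The integral of $w_f$ over $(s/\kappa,s]$ is $1-s/\kappa$. Hence $(1+(\kappa-1)w_f)/\kappa$ has average $1/s$ on that interval. Jensen's inequality gives $\Psi(f)\le s\psi(1/s)=\log s$.

For the second part we use the bathtub identity [1, App. A], which states that

$$T_f(t)\triangleq\int_0^\infty\min\{w_f(\ell),t\}\,d\ell=\max\{\mathbb E[g(X)f(X)]:0\le g\le1,\ \mathbb Eg(X)=t\}.$$

Since $G(w)=G(0)+G'(1)w+\int_0^1\min\{w,t\}\,|G''(t)|\,dt$, we have

$$\Psi(f)=G(0)\sup f+G'(1)\,\mathbb Ef(X)+\int_0^1|G''(t)|\,T_f(t)\,dt .$$

The middle term is linear in $f$. The other terms are nonnegative multiples of suprema of linear functionals, so each satisfies Jensen's inequality. ∎

**Proposition 1 (Basic properties).** *We have $I_F\le I_{F,\varepsilon}\le\varepsilon\log e$. For a fixed private mechanism, $I_{F,\varepsilon}\to I_F$ as $\varepsilon\to\infty$.*

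*Proof.* The inequalities follow from $G\ge\psi$, Lemma 1 and $u\le\kappa$. The limit holds because $G\to\psi$ uniformly and $u$ is bounded. ∎

The first inequality can be far from tight. Take $k$-ary randomized response with parameter $\varepsilon$, and add an input whose output is uniform. Put all the prior mass on this new input. Then $I_F=I(X;Y)=0$, whereas $I_{F,\varepsilon}=(u-1)G(0)\to\varepsilon\log e$ as $k\to\infty$. The typical user pays for the privacy of the atypical ones.

### B. The Two-Level Form

We now attach a level to the output. On the set of pairs $v=(y,\ell)$ with $u(y)/\kappa<\ell\le u(y)$, define

$$\nu(dv)=\frac{P_Y(dy)\,d\ell}{\kappa-1},\qquad H_x=\{(y,\ell):\ell\le r(y\mid x)\}.$$

We call $v$ *high* for $x$ if $v\in H_x$, and *low* otherwise. Let $p_0=\mathbb Eu(Y)/\kappa\in[1/\kappa,1]$ be the total mass of $\nu$, and put $\bar\nu=\nu/p_0$. Also set

$$w(v)=w_y(\ell)=\mathbb P(v\in H_X),\qquad \omega(v)=\frac{1+(\kappa-1)w(v)}{\kappa}.$$

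**Lemma 2.** *The measure $\widetilde P_x=(1+(\kappa-1)\mathbf 1_{H_x})\,\nu$ has first marginal $P_x$. The probability $\beta=\bar\nu(H_x)$ does not depend on $x$, and*

$$p_0=\frac1{1+(\kappa-1)\beta},\qquad p\triangleq\widetilde P_x(H_x)=\kappa p_0\beta,\qquad 1-p=p_0(1-\beta). \tag{4}$$

*Moreover, $\mathbb E\widetilde P_X=\kappa\omega\nu$ and $I_{F,\varepsilon}=\int\kappa\psi(\omega)\,d\nu$.*

*Proof.* By (3), integrating out $\ell$ gives the density $u/\kappa+(r-u/\kappa)=r$. Thus $\widetilde P_x$ has total mass $1=p_0+(\kappa-1)\nu(H_x)$. This fixes $\nu(H_x)$ and yields (4). The last two identities follow from the definitions, because $G(w_y(\ell))=0$ for $\ell\le u(y)/\kappa$. ∎

Two-level, or staircase, mechanisms were shown to be extremal by Kairouz, Oh and Viswanath [12]. What we need from Lemma 2 is that all inputs share the same $\beta$. Exact simulation then reduces to a single scalar equation: the output must be high with probability $p$.

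If $\beta\in\{0,1\}$, the mechanism ignores its input and one message suffices. We assume $0<\beta<1$ from now on.

## III. One-Shot Rate Lower Bound

The following argument adapts the bathtub converse of [1, Sec. III] to randomized encoders.

*Proof of the lower bound in Theorem 1.* Take an $\varepsilon$-private code. Put $q(m\mid z)=\mathbb E\,q(m\mid X,z)$ and

$$F(x)=\frac{q(M\mid x,Z)}{q(M\mid Z)} .$$

The random function $F$ has mean one under $P_X$. By (1), it satisfies $\sup F\le\kappa\inf F$. Also $\sup F\le1/q(M\mid Z)$. The first part of Lemma 1 therefore gives

$$\mathbb E\Psi(F)\le\mathbb E\log\sup F\le H(M\mid Z).$$

For each $x$, $F(x)$ is the density of the law of $(M,Z)$ on input $x$ with respect to its marginal law. Since $Y$ is a function of $(M,Z)$ and the code is exact, $r(Y\mid x)=\mathbb E[F(x)\mid Y]$ almost surely. Applying the second part of Lemma 1 conditionally on $Y$ gives $I_{F,\varepsilon}\le\mathbb E\Psi(F)$. ∎

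## IV. One-Shot Rate Upper Bound

In both codes below, $Z$ consists of independent candidates $V_i\sim\bar\nu$. The encoder sends an index $M$, and the decoder outputs the first component of $V_M$. By Lemma 2, it suffices to arrange that $V_M\sim\widetilde P_x$.

### A. A Fixed-Length Code

Use $n$ candidates, and put

$$\tau=e^{\delta/2},\qquad a=\frac{p_0}{\tau n},\qquad b=\frac{\tau\kappa p_0}{n}.$$

Then $a<1/n<b$ and $b/a=e^{\varepsilon+\delta}$. Let $K\sim\mathrm{Bin}(n,\beta)$ be the number of high candidates, and let $S=bK+a(n-K)$. The *clipped rule*, a version of the clipping in [6], selects an index as follows.

- If $S\le1$, each high candidate has probability $b$, and the low candidates share the remainder equally.
- If $S>1$, each low candidate has probability $a$, and the high candidates share the remainder equally.

The shared probability lies in $[a,1/n]$ in the first case and in $[1/n,b]$ in the second. Thus every index has probability in $[a,b]$, whatever $x$ and $z$ are. Let $\widehat p$ be the probability that this rule selects a high candidate.

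**Lemma 3.** *If $\widehat p\ge p$, there is an $(\varepsilon+\delta)$-private stochastic code with $n$ messages and*

$$H(M\mid Z)\le I_{F,\varepsilon}+\log\frac{n}{\kappa p_0}. \tag{5}$$

*Proof.* A uniformly chosen index is high with probability $\beta\le p$. Some mixture of the uniform and clipped rules therefore selects a high candidate with probability exactly $p$. Its selection probabilities still lie in $[a,b]$, which proves privacy.

The selected index depends only on which candidates are high. Given this pattern, the high candidates have law $\bar\nu(\cdot\mid H_x)$ and the low ones have law $\bar\nu(\cdot\mid H_x^c)$. Hence

$$V_M\sim p\,\bar\nu(\cdot\mid H_x)+(1-p)\,\bar\nu(\cdot\mid H_x^c)=\widetilde P_x .$$

As in [1, Sec. IV], we code the index with weights that the decoder can compute, here proportional to $\omega(V_m)$. This gives

$$H(M\mid Z)\le\mathbb E[-\log\omega(V_M)]+\mathbb E\log\sum_{j=1}^n\omega(V_j).$$

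The first term equals $I_{F,\varepsilon}$ by Lemma 2. Since $\int\omega\,d\bar\nu=1/(\kappa p_0)$, Jensen's inequality bounds the second term by $\log(n/(\kappa p_0))$. ∎

It remains to choose $n$. Put $A_+=(\tau-1)p$ and $A_-=(1-1/\tau)(1-p)$. By (4), $\mathbb ES-1=A_+-A_-$. Given $K$, the clipped rule selects a high candidate with probability

$$\min\{bK,\ 1-a(n-K)\}=bK-(S-1)_+=1-a(n-K)-(1-S)_+ .$$

Taking expectations yields

$$\widehat p-p=A_+-\mathbb E(S-1)_+=A_--\mathbb E(1-S)_+ . \tag{6}$$

*Proof of the upper bounds in Theorem 2.* Adding the two expressions in (6),

$$2(\widehat p-p)=A_++A_--\mathbb E|S-1|\ \ge\ A_++A_--\sqrt{\operatorname{Var}S+(A_+-A_-)^2}.$$

Thus $\widehat p\ge p$ whenever $\operatorname{Var}S\le4A_+A_-$. Using $p(1-p)=\kappa p_0^2\beta(1-\beta)$, we compute

$$\operatorname{Var}S=\frac{4p(1-p)}{n}\sinh^2\frac{\varepsilon+\delta}{2},\qquad 4A_+A_-=16\,p(1-p)\sinh^2\frac\delta4 .$$

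The factor $p(1-p)$ cancels, so $n=N$ works for every mechanism.

Now let $\delta\le\min\{1,\varepsilon\}$. The addition formula gives $\sinh\frac{\varepsilon+\delta}2\le2\cosh\frac\delta2\sinh\frac\varepsilon2$. The ratio in (2) is therefore at most $21\sinh^2(\varepsilon/2)/\delta^2$. Rounding up adds at most $1\le4\sinh^2(\varepsilon/2)/\delta^2$. ∎

**Remark 1.** This code needs neither a prior nor a countable input alphabet. For a jointly measurable family of densities with respect to one fixed $P_{x_0}$, take $u$ to be the essential supremum of the family. Changing each density on a null set gives (3), and the construction goes through with $P_{x_0}$ in place of $P_Y$.

When $p_0$ is small, fewer candidates suffice.

**Proposition 2.** *If $p_0<1/4$ and $0<\delta\le1$, then*

$$R^*_{\varepsilon+\delta}\le I_{F,\varepsilon}+\log\frac{240\,(\varepsilon+\ln(3/\delta))}{\delta^2}.$$

*Proof.* See Appendix A. ∎

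### B. A Private Ring Toss Code

The overhead in Proposition 2 grows with $\varepsilon$. For large $\varepsilon$ we instead send the first high candidate, and describe it using the ring toss code of [1, App. C].

**Proposition 3.** *If $p_0<1/4$ and $\varepsilon'=\varepsilon+\ln(6(\varepsilon+2)^2)$, then $R^*_{\varepsilon'}\le I_{F,\varepsilon}+6$.*

*Proof.* By (4), $p_0\beta=(1-p_0)/(\kappa-1)\ge3/(4\kappa)$, and hence $\beta\ge3/\kappa$. Use candidates $V_0,V_1,\dots$, and let $J$ be the first high index among $1,2,\dots$. Put

$$n=\left\lceil\frac{\varepsilon+1}{\beta}\right\rceil,\qquad t=(1-\beta)^n,\qquad\lambda=\frac{1-p_0}{1-t},\qquad\pi=\frac{p_0}{4(\varepsilon+2)}.$$

Then $n\le(\varepsilon+2)/\beta$ and $t\le1/(2\kappa)\le p_0/2$, so $1-\lambda\ge p_0/2$. The encoder privately chooses one of three branches:

- With probability $\lambda$, it sends $J$ if $J\le n$, and $0$ if $J>n$.
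- With probability $\pi$, it sends a uniform index in $\{1,\dots,n\}$.
- Otherwise, it sends $0$.

The first branch sends $J$ with total probability $\lambda(1-t)=1-p_0$. In every other case the index is independent of the candidate it names. Therefore

$$V_M\sim(1-p_0)\,\bar\nu(\cdot\mid H_x)+p_0\bar\nu=\widetilde P_x .$$

For all $x$ and $z$, index $0$ has probability at least $p_0/4\ge1/(4\kappa)$. Every other index has probability at least $\pi/n\ge1/(6\kappa(\varepsilon+2)^2)$. The code is thus $\varepsilon'$-private.

The ring toss distribution assigns probability $w(V_j)\prod_{1\le i<j}(1-w(V_i))$ to the index $j$. Since $\mathbb P(J\ge i\mid X)=(1-\beta)^{i-1}$, its cross-entropy gives

$$H(J\mid Z)\le\frac1\beta\int\big(\psi(w)+\psi(1-w)\big)\,d\bar\nu\le\Gamma+\log e,\qquad\Gamma\triangleq\frac1\beta\int\psi(w)\,d\bar\nu .$$

Here we used $\psi(1-w)\le w\log e$ and $\int w\,d\bar\nu=\beta$. Jensen's inequality gives $\Gamma\le\log(1/\beta)\le\log\kappa$. Moreover, $G\ge\psi$ implies

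$$(1-p_0)\Gamma=\int(\kappa-1)\psi(w)\,d\nu\le I_{F,\varepsilon}.$$

As $\lambda-(1-p_0)\le t\le1/\kappa$, it follows that $\lambda\Gamma\le I_{F,\varepsilon}+1$. Finally, $n\le(\varepsilon+2)\kappa$ gives $\pi\log n\le1$. Conditioning on the branch,

$$H(M\mid Z)\le\log3+\lambda H(J\mid Z)+\pi\log n\le I_{F,\varepsilon}+6 .\qquad∎$$

### C. Combining the Codes

*Proof of the upper bound in Theorem 1.* Suppose first that $p_0\ge1/4$, and take $\delta=\eta\min\{1,\varepsilon\}$. Since $4\sinh^2(\varepsilon/2)\le\kappa\min\{1,\varepsilon\}^2$, we have $N\le7\kappa/\eta^2$. The overhead in (5) is then at most $\log(28/\eta^2)$.

Now let $p_0<1/4$, which forces $\varepsilon>1$. If $\eta\varepsilon\ge\ln(6(\varepsilon+2)^2)$, apply Proposition 3. Otherwise $\eta\varepsilon<\ln(6(\varepsilon+2)^2)\le4\sqrt\varepsilon$, so $\varepsilon<16/\eta^2$. Proposition 2 with $\delta=\eta\le\eta\varepsilon$ then gives an overhead of at most

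$$\log(240\cdot18/\eta^4)\le4\log(1/\eta)+13 .\qquad∎$$

## V. The Cost of a Small Privacy Loss

The code of Section IV-A spends $\delta$ to absorb fluctuations in the number of high candidates. We now exhibit a mechanism for which no code avoids these fluctuations.

Let $k=\lceil\kappa\rceil+1$ and $\beta=1/k$, and let $d$ be a multiple of $k$. The *subset mechanism* takes as input a set $x\subset\{1,\dots,d\}$ of size $\beta d$. It outputs $y$ with probability proportional to $1+(\kappa-1)\mathbf 1[y\in x]$. This mechanism is $\varepsilon$-private, and

$$p=\mathbb P(Y\in X)=\frac{\kappa}{\kappa+k-1}\in\left[\frac13,\frac12\right].$$

Give $X$ the uniform prior. For a stochastic code, let $q_y(x,z)$ be the probability of output $y$ given $(x,z)$, and put $b_y(z)=\max_xq_y(x,z)$.

**Lemma 4.** *Fix $\varepsilon>0$, $\delta\in(0,1]$ and $n\ge1$. For every $(\varepsilon+\delta)$-private code for the subset mechanism, and every measurable choice of sets $\mathcal A_z$ of at most $n$ outputs,*

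$$\Big(1-\frac1\kappa\Big)\,\beta\;\mathbb E\sum_{y\in\mathcal A_Z}b_y(Z)\le4\sqrt{1+2n\beta}\;\big(\delta+o(1)\big), \tag{7}$$

*where $o(1)\to0$ as $d\to\infty$, uniformly over codes and sets.*

*Proof.* See Appendix B. ∎

*Proof of the lower bound in Theorem 2.* Suppose that a code has $n<\sinh^2(\varepsilon/2)/(200\delta^2)$ messages. Let $\mathcal A_z$ be the set of outputs that it can produce when $Z=z$.

Each fixed output lies in $X$ with probability $\beta$. Hence $p\le\beta\,\mathbb E\sum_{y\in\mathcal A_Z}b_y(Z)$ and $p\le n\beta$. The second inequality gives $1+2n\beta\le5n\beta\le5n/\kappa$. Substituting both into (7),

$$\frac{1-1/\kappa}{3}\le4\sqrt{5n/\kappa}\;\big(\delta+o(1)\big).$$

Since $\kappa(1-1/\kappa)^2=4\sinh^2(\varepsilon/2)$, this says that $n\ge(1-o(1))\sinh^2(\varepsilon/2)/(180\delta^2)$. For large $d$, this is a contradiction. ∎

Variable-length codes have the same dependence on $\delta$.

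**Proposition 4.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for each $\delta\in(0,1]$ and all sufficiently large $d$, the subset mechanism satisfies*

$$R^*_{\varepsilon+\delta}\ge2\log(1/\delta)-C_\varepsilon .$$

*In particular, $R^*_\varepsilon\to\infty$ as $d\to\infty$, although $I_{F,\varepsilon}\le\varepsilon\log e$.*

*Proof.* Put $j_0=\lfloor\log(1/\delta)\rfloor$ and $c=\log(e\kappa)$. For $1\le j\le j_0$, let $\mathcal A_z$ consist of the $4^j$ outputs with the largest $b_y(z)$. For large $d$, (7) gives $\mathbb P(Y\in\mathcal A_Z)\le C2^j\delta$, where $C$ depends only on $\varepsilon$.

Privacy gives $\sum_yb_y\le e\kappa$. Each output outside $\mathcal A_z$ therefore has conditional probability at most $e\kappa4^{-j}$. Thus $\iota=-\log P_{Y\mid Z}(Y\mid Z)\ge0$ satisfies $\mathbb P(\iota<2j-c)\le C2^j\delta$. Summing these bounds,

$$\mathbb E(2j_0-c-\iota)_+\le2\sum_{j=1}^{j_0}C2^j\delta\le4C .$$

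Consequently, $H(M\mid Z)\ge H(Y\mid Z)=\mathbb E\iota\ge2j_0-c-4C$. ∎

## VI. Metric Privacy

Condition (1) only confines each message probability to an interval, and this is why clipping works. Metric privacy also constrains the derivatives of these probabilities, and normalization then has a cost.

*Proof of Theorem 3.* Let $X$ be uniform on $[0,1]^d$. Put $\Sigma(x)=\sum_ye^{x_y}$ and

$$P_x(y)=\frac{e^{x_y}}{\Sigma(x)},\qquad D(x,x')=\|x-x'\|_\infty+|\ln\Sigma(x)-\ln\Sigma(x')| .$$

The mechanism is $D$-private. Since $P_x(y)\le e/d$, it has $I(X;Y)\le\log e$.

Take an $LD$-private code, and define $q_y(x,z)$ as in Section V. These functions are uniformly Lipschitz in $x$, and hence differentiable almost everywhere. Write $\partial_y$ for the derivative in $x_y$ and $\partial_h$ for the derivative along a vector $h$. Exactness and dominated convergence give, for almost every $x$,

$$\mathbb E\sum_y\partial_yq_y(x,Z)=\sum_yP_x(y)(1-P_x(y))\ge1-\frac ed . \tag{8}$$

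If $\|h\|_\infty\le1$ and $h$ has at most $d/\ln d$ nonzero entries, privacy implies

$$|\partial_hq_y|\le L'q_y,\qquad L'\triangleq L\Big(1+\frac e{\ln d}\Big). \tag{9}$$

Fix $(x,z)$ at which the $q_y$ are differentiable. Let $\mathcal A=\{y:q_y\ge(\ln d)/d\}$, so that $|\mathcal A|\le d/\ln d$. Put $s=\sum_{y\notin\mathcal A}q_y$, and let $\mathbf 1_{\mathcal A}$ be the indicator vector of $\mathcal A$.

For $y\in\mathcal A$, apply (9) to $h=2\cdot\mathbf 1_{\{y\}}-\mathbf 1_{\mathcal A}$. For $y\notin\mathcal A$, apply it to $\mathbf 1_{\{y\}}$ and $\mathbf 1_{\mathcal A}$ separately. We obtain

$$2\partial_yq_y-\partial_{\mathbf 1_{\mathcal A}}q_y\le\begin{cases}L'q_y,&y\in\mathcal A,\\[2pt]3L'q_y,&y\notin\mathcal A.\end{cases}$$

Because $\sum_yq_y=1$ identically, the terms $\partial_{\mathbf 1_{\mathcal A}}q_y$ sum to zero. Hence $2\sum_y\partial_yq_y\le L'(1+2s)$. Combining this with (8) gives $\mathbb Es\ge(1-e/d)/L'-1/2$. Finally,

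$$H(M\mid Z)\ge H(Y\mid X,Z)\ge\mathbb E[s]\,\log\frac d{\ln d}.\qquad∎$$

## VII. Conclusion and Open Questions

Every locally private mechanism can be simulated exactly with an arbitrarily small privacy loss, at a rate that does not depend on its alphabets. The private functional information describes the optimal tradeoff for each mechanism, and Theorem 2 gives the worst-case fixed length up to a constant. The factor of two in [9] is therefore removable for pure local privacy, but not for general metric privacy.

Several questions remain. The coefficient of $\log(1/\eta)$ in Theorem 1 lies between $2$ and $4$, and we have not determined it. Theorem 3 does not cover $L=2$, nor does it exclude a smaller factor for particular metrics such as the Euclidean one. Our codes also assume that $\bar\nu$ can be sampled, and we have not addressed their computational cost.

## Appendix A: Proof of Proposition 2

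Let $\Lambda=\varepsilon+\ln(3/\delta)$ and $n=\lceil144\,\tau\kappa p_0\Lambda/\delta^2\rceil$. Then

$$b\le\frac{\delta^2}{144\Lambda}\le\frac\delta8,\qquad\frac n{\kappa p_0}\le\frac{240\Lambda}{\delta^2}.$$

By Lemma 3 and (6), it suffices to show that $\mathbb E(1-S)_+\le A_-$.

Since $S\ge bK\ge K/n$, symmetry among the candidates gives

$$\mathbb E(1-S)_+\le\mathbb E\Big[\frac{n-K}{n}\,\mathbf 1[S<1]\Big]=(1-\beta)\,\mathbb P(S'<1),$$

where $S'$ is $S$ conditioned on the first candidate being low. As $p>3/4$, we have $A_+-A_-\ge(\tau-1)/2\ge\delta/4$. Hence $\mu=\mathbb ES'\ge1+\delta/4-b\ge1+\delta/8$.

The variable $S'$ is a sum of independent terms in $[0,b]$. The multiplicative Chernoff bound therefore yields

$$\mathbb P(S'<1)\le\exp\Big(-\frac{(\mu-1)^2}{2b\mu}\Big)\le\exp\Big(-\frac{\delta^2}{144b}\Big)\le\frac{\delta}{3\kappa}\le\Big(1-\frac1\tau\Big)p_0 .$$

Multiplying by $1-\beta$ and using (4) gives the claim. ∎

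## Appendix B: Proof of Lemma 4

Put $\kappa'=\kappa e^\delta$ and $\xi_y=\mathbf 1[y\in X]$. Privacy gives $b_y/\kappa'\le q_y\le b_y$, and hence $\sum_yb_y\le\kappa'$. It follows that $\mathbb P(Y\in X\mid X,Z)\le\min\{U,W\}$, where

$$U=\sum_yb_y\xi_y,\qquad W=1-\frac1{\kappa'}\sum_yb_y(1-\xi_y).$$

Let $p'=\kappa'/(\kappa'+k-1)$. Since $\delta\le1$, we have $1/4\le p'\le3/4$ and $p'-p\le\delta/4$. The identity $(1-p')\beta=p'(1-\beta)/\kappa'$ shows that $\mathbb E[(1-p')U+p'W]=p'$. Also,

$$\min\{U,W\}\le(1-p')U+p'W-\tfrac14|U-W| .$$

Taking expectations and using exactness gives

$$\mathbb E|U-W|\le4(p'-p)\le\delta . \tag{10}$$

Now fix $Z=z$ and write $\mathcal A=\mathcal A_z$. Given $(\xi_y)_{y\in\mathcal A}$, every other $\xi_y$ has mean $\beta+O(n/d)$. Therefore

$$\mathbb E\big[U-W\mid Z=z,(\xi_y)_{y\in\mathcal A}\big]=c(z)+\Big(1-\frac1{\kappa'}\Big)\sum_{y\in\mathcal A}b_y\xi_y+o(1)$$

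for some number $c(z)$. Moreover, $(\xi_y)_{y\in\mathcal A}$ is within $o(1)$ in total variation of an i.i.d. $\mathrm{Bern}(\beta)$ vector. Both errors are uniform, because $|\mathcal A|\le n$ and $\sum_yb_y\le\kappa'$. We may thus treat these variables as independent at a cost of $o(1)$.

Let $\xi'$ be an independent copy, and put $\zeta_y=|\xi_y-\xi'_y|$. The $\zeta_y$ are independent Bernoulli variables with mean $\gamma=2\beta(1-\beta)\in[\beta,2\beta]$. In what follows, all sums run over $\mathcal A$ and $0/0=0$. For every real $c$, symmetrization, Khintchine's inequality with constant $1/\sqrt3$, and Cauchy–Schwarz give

$$\mathbb E\Big|c+\sum b_y\xi_y\Big|\ge\frac12\,\mathbb E\Big|\sum b_y(\xi_y-\xi'_y)\Big|\ge\frac14\,\mathbb E\sqrt{\sum b_y^2\zeta_y}\ge\frac14\,\mathbb E\frac{\sum b_y\zeta_y}{\sqrt{\sum\zeta_y}} .$$

Conditioning on $\zeta_y=1$ and applying Jensen's inequality,

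$$\mathbb E\frac{\zeta_y}{\sqrt{\sum_{y'}\zeta_{y'}}}\ge\frac{\gamma}{\sqrt{1+n\gamma}}\ge\frac\beta{\sqrt{1+2n\beta}} .$$

Averaging over $Z$ and using $\kappa'\ge\kappa$, we obtain

$$\mathbb E|U-W|\ge\frac{(1-1/\kappa)\,\beta}{4\sqrt{1+2n\beta}}\;\mathbb E\sum_{y\in\mathcal A_Z}b_y(Z)-o(1).$$

Together with (10), this proves (7). ∎

## References

[1] G. Flamich, S. Hill, F. Alajaji, and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv preprint, Nov. 2026.

[2] S. P. Kasiviswanathan, H. K. Lee, K. Nissim, S. Raskhodnikova, and A. Smith, "What can we learn privately?" *SIAM J. Comput.*, vol. 40, no. 3, 2011.

[3] R. Bassily and A. Smith, "Local, private, efficient protocols for succinct histograms," in *Proc. STOC*, 2015.

[4] M. Bun, J. Nelson, and U. Stemmer, "Heavy hitters and the structure of local privacy," *ACM Trans. Algorithms*, vol. 15, no. 4, 2019.

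[5] V. Feldman and K. Talwar, "Lossless compression of efficient private local randomizers," in *Proc. ICML*, 2021.

[6] A. Shah, W.-N. Chen, J. Ballé, P. Kairouz, and L. Theis, "Optimal compression of locally differentially private mechanisms," in *Proc. AISTATS*, 2022.

[7] M. Havasi, R. Peharz, and J. M. Hernández-Lobato, "Minimal random code learning: Getting bits back from compressed model parameters," in *Proc. ICLR*, 2019.

[8] A. M. Shahmiri, C. W. Ling, and C. T. Li, "Communication-efficient Laplace mechanism for differential privacy via random quantization," in *Proc. ICASSP*, 2024.

[9] Y. Liu, W.-N. Chen, A. Özgür, and C. T. Li, "Universal exact compression of differentially private mechanisms," in *Proc. NeurIPS*, 2024.

[10] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018.

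[11] K. Chatzikokolakis, M. E. Andrés, N. E. Bordenabe, and C. Palamidessi, "Broadening the scope of differential privacy using metrics," in *Proc. PETS*, 2013.

[12] P. Kairouz, S. Oh, and P. Viswanath, "Extremal mechanisms for local differential privacy," *J. Mach. Learn. Res.*, vol. 17, 2016.
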